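\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\term}[1]{\textit{\textbf{#1}}}

\begin{document}
\title{\textbf{Affiliation and the Limits of Public Good Provision}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Mailath--Postlewaite impossibility theorem from independent to affiliated values, under ex-post participation constraints, and find the sharp orders of magnitude. With $n$ agents, the largest cost that can be financed is of order $n^{2/3}$ under Bayesian incentives and of order $n^{1/2}$ under ex-post incentives. In both cases, a project whose cost is proportional to $n$ is built with exponentially small probability. Under ex-post incentives, every affiliated economy is dominated by an explicit independent one.
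\end{abstract}

\newpage
\section{Introduction}

A large group may value a public project far above its cost and still be unable to pay for it. Mailath and Postlewaite (1990) make this precise for independent private values. An agent can always claim to have the lowest value, and in a large group this claim hardly affects the decision. If the cost per capita exceeds the lowest value, the probability that the project is built therefore vanishes as the group grows.

Values for a public project, however, are rarely independent. Neighbors are exposed to the same flood risk, and firms in an industry face the same demand. With correlation and interim participation constraints, the impossibility can disappear, because the designer can use side bets to extract the surplus (Cr\'emer and McLean 1988; McAfee and Reny 1992). These bets require agents to accept losses after the fact. This leaves a basic question: does correlation still overturn the impossibility if no agent can be made to pay more than the project is worth to her?

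In this paper, we answer this question for affiliated values, the standard model of positive dependence (Milgrom and Weber 1982). We treat two cases: \textit{(i)} truthful reporting must be optimal ex post, and \textit{(ii)} it need only be a Bayes--Nash equilibrium. The impossibility survives in both, but at different scales. Affiliation is of no help to the designer in the first case. In the second, it can raise her revenue by a factor of order $n^{1/6}$, and no more.

\paragraph{Abstract Results.} We bound the payment of each agent by a \term{score}, a function of the entire profile of values. The scores are \term{opposed} if each agent's score falls when another agent's value rises. Our first result (Theorem \ref{thm:compare}) shows that opposed scores that also rise in the agent's own value are dominated, in a multivariate convex order, by independent random variables. Our second result (Theorem \ref{thm:tail}) drops monotonicity in the own value and gives a sub-Gaussian bound on the upper tail of the total score.

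We then show that affiliation makes two natural scores opposed. One is the ironed conditional virtual value (Proposition \ref{prop:iron}), which bounds payments under ex-post incentives. The other measures the gain from imitating a low type (Proposition \ref{prop:mimic}), and bounds payments under Bayesian incentives. Thus, positive dependence among values becomes negative dependence among the amounts that can be charged.

\paragraph{Economic Applications.} Our first application concerns ex-post incentives. For each agent, take the distribution of her value conditional on all other values being as high as possible, and let the agents draw from these distributions independently. We show that this independent economy can match the provision probability and the revenue of every mechanism in the affiliated economy (Theorem \ref{thm:expost}). The comparison holds for each $n$, requires no regularity of virtual values, and gives the exact exponential rate at which provision vanishes.

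Our second application concerns Bayesian incentives. Here the allocation rule need not be monotone, and the designer may use any bets that leave the agents with nonnegative ex-post payoffs. We show that revenue is nonetheless $O(n^{2/3})$, and that a project costing $c$ per capita is built with probability at most $e^{-\Omega(c^3n)}$ (Theorem \ref{thm:bayes}). We then construct an affiliated economy and a mechanism that attain both orders (Theorem \ref{thm:lower}). Table \ref{tab} summarizes these results. It also shows that neither affiliation nor ex-post participation can be dropped.

Our last two applications extend the ex-post analysis to excludable goods with submodular costs and to interdependent values.

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\toprule
Values & Incentives & Participation & Revenue & Provision at cost $cn$\\
\midrule
affiliated & ex post & ex post & $\Theta(n^{1/2})$ & $e^{-\Theta(c^2n)}$\\
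affiliated & Bayesian & ex post & $\Theta(n^{2/3})$ & $e^{-\Theta(c^3n)}$\\
affiliated & Bayesian & interim & $\Theta(n)$ & $1$\\
unrestricted & ex post & ex post & $\Theta(n)$ & at least $1/2$\\
\bottomrule
\end{tabular}
\caption{Best attainable outcomes, over mechanisms and over priors on $[0,1]^n$ with conditional densities at least $1/2$, for small $c>0$ and large $n$.}
\label{tab}
\end{table}

\subsection{Related Literature}

The impossibility of financing a large project with independent values is due to Rob (1989) and Mailath and Postlewaite (1990). G\"uth and Hellwig (1986) study optimal mechanisms, and Hellwig (2003) studies how provision depends on the growth of costs. The $\sqrt n$ order of revenue under independence is known from this literature.

The closest work on correlated values is by Al-Najjar and Smorodinsky (2000) and Neeman (2004). The former bound the number of pivotal agents when signals are independent, or independent conditional on a common parameter. The latter restores the impossibility on type spaces in which an agent's beliefs do not reveal her preferences. As in these papers, we bound payments through the option of imitating a low type. We assume neither conditional independence nor any restriction of the latter kind. To our knowledge, the impossibility for general affiliated values, the $n^{2/3}$ order, and the comparison with an independent economy are new. That limits on ex-post losses obstruct surplus extraction is a theme of Robert (1991) and Compte and Jehiel (2009).

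Conditional virtual values appear in the study of ex-post auctions by Chung and Ely (2007) and Roughgarden and Talgam-Cohen (2016). It is known from this work that, before ironing, they fall in the other agents' values under affiliation. We extend this property to ironed values and use it to control their joint distribution. Yang and Yang (2025) represent multidimensional monotone functions as mixtures of nested up-sets, and show that an optimal ex-post public good mechanism uses two thresholds. We use their representation to reduce payments to posted prices.

Our abstract results adapt two methods from probability. The proof of Theorem \ref{thm:compare} replaces one variable at a time, as in the comparison theorem of Shao (2000) for negatively associated variables. The proof of Theorem \ref{thm:tail} is a differential inequality for the moment generating function, in the style of Chatterjee (2007).

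Section \ref{sec:opposed} contains the results on opposed scores, and Section \ref{sec:scores} constructs such scores from affiliated values. Section \ref{sec:app} develops the applications. Section \ref{sec:conclusion} concludes. The remaining proofs are in Appendix \ref{app}.

\section{Opposed Scores}\label{sec:opposed}

Let $s=(s_1,\dots,s_n)$ be a random vector in $[0,1]^n$. A \term{score} is a bounded Borel function on $[0,1]^n$. The scores $\varphi_1,\dots,\varphi_n$ are \term{opposed} if $\varphi_i$ is nonincreasing in $s_j$ whenever $j\ne i$. We write $\Phi:=\sum_i\varphi_i$ and $z_+:=\max\{z,0\}$. A function $\psi:\R^n\to\R$ is \term{supermodular} if $\psi(z\vee z')+\psi(z\wedge z')\ge\psi(z)+\psi(z')$ for all $z,z'$.

\begin{theorem}\label{thm:compare}
Let $\varphi_1,\dots,\varphi_n$ be opposed, with each $\varphi_i$ nondecreasing in $s_i$. Let $Z_1,\dots,Z_n$ be independent bounded random variables such that, for all $i$, $s_{-i}$ and $\kappa\in\R$,
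\begin{equation}\label{eq:icx}
\E\big[(\varphi_i(s)-\kappa)_+\mid s_{-i}\big]\le\E\big[(Z_i-\kappa)_+\big]\,.
\end{equation}
Then $\E[\psi(\varphi_1(s),\dots,\varphi_n(s))]\le\E[\psi(Z_1,\dots,Z_n)]$ for every nondecreasing, convex and supermodular $\psi$.
\end{theorem}

In particular, Theorem \ref{thm:compare} applies to every nondecreasing convex function of $\Phi$. The intuition is that, with $s_{-i}$ fixed, a change in $s_i$ moves $\varphi_i$ in one direction and all other scores in the opposite direction. Replacing $\varphi_i$ by an independent copy removes this hedge.

Under Bayesian incentives, the relevant score is not monotone in the agent's own value. The next result replaces that property by an inequality that describes what happens when one coordinate is lowered. A \term{lowering of coordinate $i$} is a random vector $s^{(i)}$ in $[0,1]^n$, defined jointly with $s$, such that $s^{(i)}_i\le s_i$ and $s^{(i)}_{-i}=s_{-i}$.

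\begin{theorem}\label{thm:tail}
Let $\varphi_1,\dots,\varphi_n$ be opposed, with $\varphi_i$ taking values in an interval of length $K_i$. Suppose that there are $\eta\ge0$ and lowerings $s^{(i)}$ such that, for all $i$ and all bounded Borel $f\ge0$,
\begin{equation}\label{eq:lowering}
\E[\varphi_i(s)f(s)]\le\E\Big[\eta f(s)+\big(f(s)-f(s^{(i)})\big)_+\Big]\,.
\end{equation}
Then, for all $\lambda\ge0$,
\[
\ln\E\big[e^{\lambda\Phi}\big]\le\lambda n\eta+\frac{\lambda^2}{2}\sum_iK_i\,.
\]
\end{theorem}

Note that the variance term is $\sum_iK_i$, rather than the $\sum_iK_i^2$ that a bound on the ranges alone would suggest. This matters because $K_i$ will be large in our application.

A designer collects the total score only when she builds the project. The following standard observation limits what she gains by choosing when to do so.

\begin{lemma}\label{lem:select}
Let $X$ be a bounded random variable, and let $\alpha$ be a $[0,1]$-valued random variable with $P:=\E[\alpha]>0$. For all $\lambda>0$,
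\[
\lambda\,\frac{\E[\alpha X]}{P}\le\ln\E\big[e^{\lambda X}\big]+\ln\frac1P\,.
\]
\end{lemma}

\section{Scores from Affiliated Values}\label{sec:scores}

From now on, $s$ has a continuous, strictly positive density $g$ on $[0,1]^n$. The density is \term{affiliated} if $g(s\vee s')g(s\wedge s')\ge g(s)g(s')$ for all $s,s'$. We assume affiliation except in Section \ref{sub:limits}. It implies that
\begin{equation}\label{eq:mlr}
\frac{g(u,s_{-i})}{g(z,s_{-i})}\ \text{ is nondecreasing in $s_{-i}$ whenever $u\ge z$}\,.
\end{equation}
Let $Q_i(p\mid s_{-i}):=\Pr(s_i\ge p\mid s_{-i})$. The \term{optimistic distribution} $F_i$ is the distribution of $s_i$ conditional on $s_{-i}=(1,\dots,1)$. We denote its density by $f_i$. If values are independent, $F_i$ is simply the marginal distribution.

\subsection{Ironed Scores}

For $\kappa<1$, let $p_i(\kappa\mid s_{-i})$ be the smallest maximizer of $(p-\kappa)Q_i(p\mid s_{-i})$ over $p\in[0,1]$. This is the monopoly price at marginal cost $\kappa$. The \term{ironed score} of agent $i$ is
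\[
\varphi_i(s):=\sup\big\{\kappa<1:\ p_i(\kappa\mid s_{-i})\le s_i\big\}\,.
\]
It is the ironed virtual value of Myerson (1981), computed for the conditional distribution of $s_i$. Let $\xi_1,\dots,\xi_n$ be independent with $\xi_i\sim F_i$, and put
\[
Z_i:=\varphi_i(\xi_i,1,\dots,1)\,,\qquad Z:=\sum_iZ_i\,,
\]
where $\xi_i$ occupies coordinate $i$. For a Borel function $x:[0,1]^n\to[0,1]$ that is nondecreasing in $s_i$, define the \term{threshold payment}
\[
T_i[x](s):=s_ix(s)-\int_0^{s_i}x(z,s_{-i})\dd z\,.
\]

\begin{prop}\label{prop:iron}
\mbox{}
\begin{enumerate}
\item[(i)] The ironed scores are opposed, and $\varphi_i$ is nondecreasing in $s_i$.
\item[(ii)] For all $\kappa\in\R$,
\[
\E\big[(\varphi_i-\kappa)_+\mid s_{-i}\big]=\max_{p\in[0,1]}(p-\kappa)Q_i(p\mid s_{-i})\le\E\big[(Z_i-\kappa)_+\big]\,.
\]
\item[(iii)] If $x$ is nondecreasing in $s_i$, then $\E[T_i[x]]\le\E[\varphi_ix]$. Equality holds if, for each $s_{-i}$, $x$ is a nondecreasing function of $\varphi_i(s)$.
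\end{enumerate}
\end{prop}

Parts \textit{(i)} and \textit{(ii)} are exactly the hypotheses of Theorem \ref{thm:compare}. Part \textit{(iii)} is Myerson's ironing inequality, applied along each coordinate line.

\subsection{Imitation Scores}

Fix $\eta\in(0,1)$. Let $\zeta_i$ be independent of $s$, with density $m_i(z):=f_i(z)/F_i(\eta)$ on $[0,\eta]$. We think of $\zeta_i$ as a randomized low report. The \term{imitation score} of agent $i$ is
\[
\chi_i(s):=s_i-\1\{s_i\le\eta\}\,m_i(s_i)\int_\eta^1(u-s_i)\,\frac{g(u,s_{-i})}{g(s)}\dd u\,.
\]

\begin{prop}\label{prop:mimic}
The imitation scores are opposed, and $\chi_i$ takes values in $[1-1/F_i(\eta),\,1]$. For every bounded Borel $f$,
\begin{equation}\label{eq:mimic}
\E[\chi_if]=\E\Big[s_if(s)-\1\{s_i>\eta\}(s_i-\zeta_i)f(\zeta_i,s_{-i})\Big]\,.
\end{equation}
Moreover, the imitation scores satisfy \eqref{eq:lowering}.
\end{prop}

When $f$ is the probability of provision, the right-hand side of \eqref{eq:mimic} is the agent's surplus less the rent that she can secure by reporting $\zeta_i$. The distribution of $\zeta_i$ cannot depend on $s_{-i}$, which the agent does not observe. Affiliation ensures that the choice suited to the highest $s_{-i}$ keeps the score bounded at every other $s_{-i}$.

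\section{Economic Applications}\label{sec:app}

There are $n$ agents and one public project. Agent $i$ privately observes her value $s_i$. Normalizing the lowest value to zero amounts to measuring costs and payments net of that value. A \term{mechanism} $(\alpha,t)$ consists of a Borel provision rule $\alpha:[0,1]^n\to[0,1]$ and bounded Borel payments $t_i:[0,1]^n\to\R$, which may be negative. Agent $i$'s payoff is $s_i\alpha-t_i$.

Unless stated otherwise, every mechanism satisfies
\[
t_i(s)\le s_i\alpha(s)\qquad\text{for all $i$ and $s$}\,.\tag{ex-post IR}
\]
It is an \term{ex-post mechanism} if, in addition, for all $i$, $s$ and $z$,
\[
s_i\alpha(s)-t_i(s)\ge s_i\alpha(z,s_{-i})-t_i(z,s_{-i})\,.\tag{ex-post IC}
\]
It is a \term{Bayesian mechanism} if, for all $i$, $s_i$ and $z$,
\[
\E\big[s_i\alpha(s)-t_i(s)\mid s_i\big]\ge\E\big[s_i\alpha(z,s_{-i})-t_i(z,s_{-i})\mid s_i\big]\,.\tag{BIC}
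\]
Write $P:=\E[\alpha(s)]$ for the probability of provision and $R:=\E[\sum_it_i(s)]$ for revenue. The mechanism \term{finances} a project of cost $C$ if $R\ge CP$. This ex-ante requirement is weaker than budget balance at every profile, so our impossibility results cover both. If $P=0$, then $R\le0$ by ex-post IR; we ignore this case below.

As under independence, some condition must ensure that low values are plausible. For $\ell\in(0,1]$, let $\G_n(\ell)$ be the set of affiliated densities with
\[
F_i(z)\ge\ell z\qquad\text{for all $i$ and all $z\in[0,1]$}\,.
\]
This holds, for instance, if the conditional densities are at least $\ell$. The agents need not be symmetric.

\subsection{Public Goods with Ex-Post Incentives}\label{sub:expost}

We call the economy with independent values $\xi_i\sim F_i$ the \term{optimistic economy}.

\begin{theorem}\label{thm:expost}
For every ex-post mechanism under an affiliated density, there is an ex-post mechanism in the optimistic economy with the same probability of provision and at least the same revenue.
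\end{theorem}

\begin{proof}
By the envelope theorem, ex-post IC and IR imply that $\alpha$ is nondecreasing in each $s_i$ and that $t_i\le T_i[\alpha]$. Hence $R\le\E[\alpha\Phi]$ by Proposition \ref{prop:iron}, where $\Phi$ is the total ironed score. Choose $\kappa\in\R$ and $\theta\in[0,1]$ so that
\[
\alpha^\star:=\1\{Z>\kappa\}+\theta\,\1\{Z=\kappa\}
\]
has mean $P$. By Theorem \ref{thm:compare},
\[
R\le\kappa P+\E[(\Phi-\kappa)_+]\le\kappa P+\E[(Z-\kappa)_+]=\E[\alpha^\star Z]\,.
\]
In the optimistic economy, the ironed scores are the $Z_i$, and $\alpha^\star$ is a nondecreasing function of each of them. With threshold payments it is therefore an ex-post mechanism. Its revenue is $\E[\alpha^\star Z]$ by the equality case of Proposition \ref{prop:iron}\textit{(iii)}.
\end{proof}

Theorem \ref{thm:expost} identifies the best case exactly. Among all affiliated densities with given optimistic distributions, the independent one maximizes revenue at every probability of provision. Quantitative bounds follow at once.

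\begin{cor}\label{cor:expost}
Consider ex-post mechanisms, and let $c\in(0,1)$.
\begin{enumerate}
\item[(i)] If $g\in\G_n(\ell)$, then $R\le\sqrt n/(2\sqrt3\,\ell)$, and any mechanism that finances the cost $cn$ has $P\le\exp(-\frac32\ell^2c^2n)$.
\item[(ii)] If $F_i=F$ for all $i$, then any mechanism that finances the cost $cn$ has $P\le e^{-nI(c)}$, where $I(c):=\sup_{\lambda\ge0}\{\lambda c-\ln\E[e^{\lambda Z_1}]\}$. With independent draws from $F$, some mechanism that finances this cost has $P=e^{-nI(c)+o(n)}$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $U_1,\dots,U_n$ be independent and uniform on $[-1/\ell,1/\ell]$. For $g\in\G_n(\ell)$, Proposition \ref{prop:iron}\textit{(ii)} gives
\[
\E[(\varphi_i-\kappa)_+\mid s_{-i}]\le\max_{0\le p\le1/\ell}(p-\kappa)(1-\ell p)=\E[(U_i-\kappa)_+]\,.
\]
Thus, Theorem \ref{thm:compare} applies with $U_i$ in place of $Z_i$. It yields $R\le\E[\Phi_+]\le\E[(\sum_iU_i)_+]$, which is at most half the standard deviation of $\sum_iU_i$. Since $\sinh(u)/u\le e^{u^2/6}$, it also yields $\ln\E[e^{\lambda\Phi}]\le n\lambda^2/(6\ell^2)$. Financing the cost requires $\E[\alpha\Phi]/P\ge cn$, so Lemma \ref{lem:select} with $\lambda=3\ell^2c$ completes part \textit{(i)}.

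The upper bound in part \textit{(ii)} follows in the same way from $\ln\E[e^{\lambda\Phi}]\le n\ln\E[e^{\lambda Z_1}]$. Under independence, the rule $\1\{Z\ge cn\}$ with threshold payments raises $\E[Z\1\{Z\ge cn\}]$ and so finances the cost. By Proposition \ref{prop:iron}\textit{(ii)}, $Z_1$ has mean $0$ and essential supremum $1$. Cram\'er's theorem then gives $\Pr(Z\ge cn)=e^{-nI(c)+o(n)}$.
\end{proof}

For independent uniform values, $Z_1$ is uniform on $[-1,1]$, so $I(c)\sim\frac32c^2$ as $c\to0$. In that economy the rule $\1\{Z\ge0\}$ raises $(1+o(1))\sqrt{n/(6\pi)}$, by the central limit theorem. Both orders in part \textit{(i)} are therefore sharp.

\subsection{Public Goods with Bayesian Incentives}\label{sub:bayes}

Under Bayesian incentives, correlation breaks the link between the provision rule and the payments. The provision rule may be non-monotone, and payments may include large rebates. Our main result shows that the impossibility survives all of this.

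\begin{theorem}\label{thm:bayes}
For every Bayesian mechanism under an affiliated density and every $\eta\in(0,1)$,
\begin{equation}\label{eq:main}
\frac RP\le n\eta+\Bigg(2\ln\frac1P\,\sum_i\frac1{F_i(\eta)}\Bigg)^{1/2}.
\end{equation}
In particular, if $g\in\G_n(\ell)$, then $R\le2\ell^{-1/3}n^{2/3}$, and any mechanism that finances the cost $cn$, with $c\in(0,1]$, has
\[
P\le\exp\Big(-\frac{2\ell}{27}\,c^3n\Big)\,.
\]
\end{theorem}

\begin{proof}
Ex-post IR at the profile $(z,s_{-i})$ gives $t_i(z,s_{-i})\le z\alpha(z,s_{-i})$. Hence BIC implies, for all $s_i$ and $z$,
\[
\E[t_i(s)\mid s_i]\le\E\big[s_i\alpha(s)-(s_i-z)\alpha(z,s_{-i})\mid s_i\big]\,.
\]
For $s_i>\eta$, average this inequality over $z=\zeta_i$. For $s_i\le\eta$, use $t_i(s)\le s_i\alpha(s)$. By \eqref{eq:mimic}, we obtain $\E[t_i]\le\E[\chi_i\alpha]$.

Put $K:=\sum_i1/F_i(\eta)$. Proposition \ref{prop:mimic}, Theorem \ref{thm:tail} and Lemma \ref{lem:select} now give
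\[
\frac RP\le n\eta+\frac{\lambda K}2+\frac1\lambda\ln\frac1P\qquad\text{for all $\lambda>0$}\,.
\]
Taking the infimum over $\lambda$ proves \eqref{eq:main}.

If $g\in\G_n(\ell)$, then $K\le n/(\ell\eta)$. Since $P\sqrt{2\ln(1/P)}\le1$, we get $R\le n\eta+\sqrt{n/(\ell\eta)}$. When $\ell n>1$, take $\eta=(\ell n)^{-1/3}$; otherwise the bound on revenue follows from $R\le n$. Finally, if $R\ge cnP$ and $\eta<c$, then \eqref{eq:main} gives $\ln(1/P)\ge\frac12\ell\eta(c-\eta)^2n$. Take $\eta=c/3$.
\end{proof}

The exponent $2/3$ might look like a loss in the proof, since we have used only the deviations to reports below $\eta$. It is not: bets that respect ex-post IR can deter all other deviations.

To see this, let $n\ge2$ and $m:=\lfloor n/2\rfloor$. In the \term{paired economy}, there are $m$ \term{payers} with values $u_i$ and $m$ \term{monitors} with values $w_i$. The pairs $(u_i,w_i)$ are independent, with density
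\[
h(u,w):=1+\tfrac12(2u-1)(2w-1)\,.
\]
If $n$ is odd, the remaining agent has an independent uniform value. All marginals are uniform, $\partial_u\partial_w\ln h=2/h^2>0$, and $h\ge1/2$. The paired economy thus belongs to $\G_n(1/2)$. A monitor's value gives an unbiased estimate of her payer's value:
\begin{equation}\label{eq:Y}
Y(w):=6w-\tfrac52\quad\text{satisfies}\quad\E[Y(w_i)\mid u_i]=u_i\quad\text{and}\quad Y\le4\,.
\end{equation}

\begin{theorem}\label{thm:lower}
For every $\eta\in(0,1/2]$, the paired economy has a Bayesian mechanism with
\[
P\ge\frac13\exp\Big(-\frac{n\eta^3}{32}\Big)\qquad\text{and}\qquad\frac RP\ge\frac{n\eta}{70}\,.
\]
\end{theorem}

\begin{proof}
Let $d(u):=(\eta-u)_+$ and $\rho(x):=\min\{1,e^{-x/4}\}$. For a constant $\tau$ to be chosen, define
\[
\alpha:=\rho\Big(\sum_{i=1}^md(u_i)-\tau\Big)\,,\qquad a(r):=\E[\alpha\mid u_1=r]\,.
\]
Payer $i$ pays
\[
t_i:=\alpha\cdot\Big(1-\frac{a(0)}{a(u_i)}\Big)\cdot Y(w_i)\,,
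\]
and all other agents pay nothing.

We first check participation. The function $\rho$ is nonincreasing and satisfies $\rho(x+y)\ge e^{-y/4}\rho(x)$ for $y\ge0$. Since $0\le d(0)-d(r)\le r$, it follows that $a$ is nondecreasing and that $0\le1-a(0)/a(r)\le r/4$. By \eqref{eq:Y}, $t_i\le u_i\alpha$.

Next we check incentives. The report of an agent who is not a payer affects neither provision nor her own payment. Consider a payer with value $u$ who reports $r$. The values of the other payers are independent of $(u_i,w_i)$. She therefore expects provision with probability $a(r)$ and, by \eqref{eq:Y}, expects to pay $(a(r)-a(0))u$. Her payoff is $a(0)u$ for every $r$, so BIC holds.

It follows that
\[
R=m\int_0^1u\,\big(a(u)-a(0)\big)\dd u\ge\frac{3m}8\,\big(a(\eta)-a(0)\big)\,.
\]
In Appendix \ref{app:tau}, we show that $\tau$ can be chosen so that
\begin{equation}\label{eq:tau}
a(\eta)-a(0)\ge\frac{15}{128}\,\eta P\qquad\text{and}\qquad P\ge\frac13\exp\Big(-\frac{m\eta^3}{16}\Big)\,.
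\end{equation}
The theorem follows, because $n/3\le m\le n/2$.
\end{proof}

The mechanism makes only the lowest values matter for the decision. About $n\eta$ agents have values below $\eta$, and their total shortfall fluctuates by about $(n\eta^3)^{1/2}$. For $\eta=n^{-1/3}$ this is of order one, so reporting zero lowers the probability of provision by an amount of order $\eta$. Every payer with a value above $\eta$ can then be charged a fraction of order $\eta$ of her value. She cannot escape by a moderate understatement, because her bill is computed from her monitor's report.

Taking $\eta=70c$ in Theorem \ref{thm:lower} shows that the order $c^3n$ in Theorem \ref{thm:bayes} is sharp for $c\le1/140$. We also obtain the two thresholds for the cost of a project.

\begin{cor}\label{cor:threshold}
Fix $\ell\le1/2$ and positive costs $C_n$. Let $P_n^\star$ be the supremum of $P$ over densities in $\G_n(\ell)$ and Bayesian mechanisms that finance $C_n$. Then $P_n^\star\to1$ if $C_n/n^{2/3}\to0$, and $P_n^\star\to0$ if $C_n/n^{2/3}\to\infty$. For ex-post mechanisms, the same holds with $n^{1/2}$ in place of $n^{2/3}$.
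\end{cor}

\begin{proof}
The negative statements follow from $P\le R/C_n$ and the bounds on $R$. For $n\ge8$, Theorem \ref{thm:lower} with $\eta=n^{-1/3}$ gives revenue at least $n^{2/3}/220$. Run that mechanism with probability $\delta_n:=220\,C_n/n^{2/3}$, and otherwise build the project for free. This mixture satisfies BIC and ex-post IR, raises at least $C_n$, and has $P\ge1-\delta_n$. In the ex-post case, use independent uniform values and the rule $\1\{Z\ge0\}$ in the same way.
\end{proof}

\subsection{The Role of the Assumptions}\label{sub:limits}

Ex-post participation cannot be weakened to interim participation. In the paired economy, always build the project and charge payer $i$ the amount $Y(w_i)$. No agent's report affects her own payoff, each payer's interim payoff is zero by \eqref{eq:Y}, and revenue is $m/2$.

Nor can affiliation be replaced by bounds on the conditional densities, however tight.

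\begin{prop}\label{prop:negative}
For every $\varepsilon>0$ and every $n$, there are a continuous density whose conditional densities lie in $[e^{-\varepsilon},e^{\varepsilon}]$ and an ex-post mechanism with $P=1/2$ and $R\ge n(1-e^{-\varepsilon/4})/8$.
\end{prop}

\begin{proof}
Let $D:=\sum_is_i-n/2$, and let $g$ be proportional to $e^{-\varepsilon|D|}$. Changing one coordinate changes $g$ by a factor of at most $e^\varepsilon$, which gives the bounds on the conditional densities. Take $\alpha:=\1\{D\ge0\}$ with the threshold payments $t_i:=\alpha\,(s_i-D)_+$. By symmetry, $P=1/2$.

The density of a centered sum of independent uniform variables is nonincreasing on $[0,\infty)$. Thus, conditional on $D\ge0$, the variable $D$ is stochastically smaller than an exponential variable with rate $\varepsilon$. Hence $\Pr(0\le D\le1/4)\ge(1-e^{-\varepsilon/4})/2$. On this event, $\sum_it_i\ge\sum_is_i-nD\ge n/4$.
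\end{proof}

In this example, the dependence keeps the sum of the values near the threshold, so that a constant fraction of the agents are pivotal with constant probability. Our results show that affiliation cannot do this.

\subsection{Excludable Goods}

Suppose that the designer can serve any set $S$ of agents at cost $\Gamma(S)$, where $\Gamma$ is submodular. This includes an excludable public good, as well as goods with a common fixed cost and individual connection costs. A mechanism now selects a random set $S$. Agent $i$'s payoff is $s_ix_i-t_i$, where $x_i$ is the probability that she is served, and ex-post IC and IR are defined as before. Profit is expected revenue less expected cost.

\begin{prop}\label{prop:exclude}
The optimal ex-post profit under an affiliated density is at most that of the optimistic economy.
\end{prop}

\begin{proof}
Let $\psi(z):=\max_S\{\sum_{i\in S}z_i-\Gamma(S)\}$. This function is nondecreasing and convex. The maximand is supermodular in $(S,z)$, so $\psi$ is supermodular and the largest maximizer is nondecreasing in $z$ (Topkis 1998). As before, $x_i$ is nondecreasing in $s_i$ and $t_i\le T_i[x_i]$. By Proposition \ref{prop:iron} and Theorem \ref{thm:compare}, profit is at most
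\[
\E[\psi(\varphi_1,\dots,\varphi_n)]\le\E[\psi(Z_1,\dots,Z_n)]\,.
\]
The optimistic economy attains the right-hand side by serving the largest maximizer at $(Z_1,\dots,Z_n)$ and charging threshold payments.
\end{proof}

\subsection{Interdependent Values}

Return to a non-excludable project, and let $s_i$ be a signal. Agent $i$'s value is $v_i(s)$, where $v_i$ is continuous, strictly increasing in $s_i$, and satisfies $v_i(s)-v_i(0,s_{-i})\le Ls_i$. Ex-post IC and IR are defined with $v_i(s)$ in place of the value $s_i$. Let $V_0(s):=\sum_iv_i(0,s_{-i})$, the part of the surplus that would remain if each agent's own signal were at its lowest.

\begin{prop}\label{prop:inter}
If $g\in\G_n(\ell)$, then the largest revenue $R(\alpha)$ of an ex-post mechanism with a monotone provision rule $\alpha$ satisfies
\[
0\le R(\alpha)-\E[\alpha V_0]\le\frac{L\sqrt n}{2\sqrt3\,\ell}\,.
\]
No other provision rule is ex-post implementable.
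\end{prop}

\begin{proof}
Fix $s_{-i}$ and index agent $i$'s type by her value. By the envelope theorem, $\alpha$ must be nondecreasing in $s_i$, and the largest admissible payment is
\[
\int_0^1v_i\big(p_r(s_{-i}),s_{-i}\big)\,\1\{\alpha(s)\ge r\}\dd r\,,
\]
where $p_r(s_{-i})$ is the infimum of the signals $z$ with $\alpha(z,s_{-i})\ge r$. This payment lies between $\alpha v_i(0,s_{-i})$ and $\alpha v_i(0,s_{-i})+L\,T_i[\alpha]$. Sum over $i$, and apply Corollary \ref{cor:expost}\textit{(i)} to the private-value mechanism with payments $T_i[\alpha]$.
\end{proof}

Thus, up to $O(n^{-1/2})$ per capita, an agent can be charged only for the value that the other agents' signals reveal.

\section{Conclusion}\label{sec:conclusion}

We show that the Mailath--Postlewaite theorem holds for affiliated values when participation is ex post. The largest cost that can be financed is of order $n^{1/2}$ under ex-post incentives and of order $n^{2/3}$ under Bayesian incentives. In the ex-post case, independence is exactly the best case for the designer. In the Bayesian case, we determine the orders of magnitude but not the constants, and we treat only private values.

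\newpage
\appendix
\section{Omitted Proofs}\label{app}

\subsection{Proof of Theorem \ref{thm:compare}}

Take $(Z_1,\dots,Z_n)$ independent of $s$, and let
\[
H_k:=\E\big[\psi(\varphi_1(s),\dots,\varphi_k(s),Z_{k+1},\dots,Z_n)\big]\,.
\]
It suffices to show that $H_k\le H_{k-1}$ for each $k\ge1$. Condition on $s_{-k}$ and on $Z_{k+1},\dots,Z_n$. When $s_k=u$, write $y(u):=\varphi_k(u,s_{-k})$ for the $k$th argument of $\psi$, and $X(u)$ for the vector of the other arguments. By assumption, $y$ is nondecreasing and $X$ is nonincreasing. Supermodularity therefore gives, for all $u$ and $u'$,
\[
\psi(X(u),y(u))+\psi(X(u'),y(u'))\le\psi(X(u),y(u'))+\psi(X(u'),y(u))\,.
\]
Let $u$ and $u'$ be independent draws from the conditional distribution of $s_k$. Then
\[
\E[\psi(X(u),y(u))]\le\E[\psi(X(u),y(u'))]\le\E[\psi(X(u),Z_k)]\,.
\]
For the second inequality, note that $\psi(X(u),\cdot)$ is nondecreasing and convex. On a bounded interval, it is thus a constant plus a nonnegative mixture of the functions $(\cdot-\kappa)_+$, to each of which \eqref{eq:icx} applies. Removing the conditioning gives $H_k\le H_{k-1}$. \qed

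\subsection{Proof of Theorem \ref{thm:tail}}

Passing from $s$ to $s^{(i)}$ lowers $\varphi_i$ by at most $K_i$ and weakly raises every other score. Hence $\Phi(s^{(i)})\ge\Phi(s)-K_i$. For $f:=e^{\lambda\Phi}$, this implies
\[
\big(f(s)-f(s^{(i)})\big)_+\le\big(1-e^{-\lambda K_i}\big)f(s)\le\lambda K_if(s)\,.
\]
Summing \eqref{eq:lowering} over $i$, we obtain
\[
\frac{\mathrm d}{\mathrm d\lambda}\ln\E\big[e^{\lambda\Phi}\big]=\frac{\E[\Phi e^{\lambda\Phi}]}{\E[e^{\lambda\Phi}]}\le n\eta+\lambda\sum_iK_i\,.
\]
Integrating from $\lambda=0$ completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:select}}

Apply Jensen's inequality under the probability measure with density $\alpha/P$:
\[
\exp\big(\lambda\E[\alpha X]/P\big)\le\E\big[\alpha e^{\lambda X}\big]/P\le\E\big[e^{\lambda X}\big]/P\,.
\]
Taking logarithms gives the claim. \qed

\subsection{Proof of Proposition \ref{prop:iron}}

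Fix $i$, drop it from the notation, and write $y$ for $s_{-i}$. Let $y\le y'$ and $p'\le p<1$. By \eqref{eq:mlr}, $g(u,y)g(z,y')\le g(u,y')g(z,y)$ for $z\le u$. Integrating over $z\in[p',p]$ and $u\in[p,1]$ and rearranging gives
\begin{equation}\label{eq:hazard}
\frac{Q(p\mid y)}{Q(p'\mid y)}\le\frac{Q(p\mid y')}{Q(p'\mid y')}\,.
\end{equation}
With $p'=0$, this shows that $Q(p\mid y)$ is nondecreasing in $y$. Put $\pi(\kappa\mid y):=\max_p(p-\kappa)Q(p\mid y)$. This is zero for $\kappa\ge1$. For $\kappa<1$ it is positive, so every maximizer satisfies $\kappa<p<1$.

\paragraph{Part (i).} The price $p(\kappa\mid y)$ is nondecreasing in $\kappa$. Indeed, if $p$ and $p'$ are optimal at $\kappa<\kappa'$, adding the two optimality conditions gives $Q(p\mid y)\ge Q(p'\mid y)$, and $Q$ is strictly decreasing in the price.

The price is also nondecreasing in $y$. Suppose instead that $y\le y'$ and $p':=p(\kappa\mid y')<p:=p(\kappa\mid y)$. Optimality at $y'$ and \eqref{eq:hazard} give
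\[
\frac{p'-\kappa}{p-\kappa}\ge\frac{Q(p\mid y')}{Q(p'\mid y')}\ge\frac{Q(p\mid y)}{Q(p'\mid y)}\,.
\]
Then $p'$ is optimal at $y$, although $p$ is the smallest maximizer. This is a contradiction. It follows that $\varphi$ is nondecreasing in $s_i$ and nonincreasing in $y$.

It remains to check that $\varphi$ is a score. Let $\varepsilon>0$ be a lower bound on the conditional densities, so that $Q(p\mid y)\le1-\varepsilon p$. For $\kappa\le-1/\varepsilon$, the price $0$ is then optimal. Thus $-1/\varepsilon\le\varphi\le1$. The smallest maximizer is lower semicontinuous in $y$, and the supremum defining $\varphi$ may be taken over rational $\kappa$. Hence $\varphi$ is Borel.

\paragraph{Part (ii).} For $\kappa<1$, the inequality $\varphi(s)>\kappa$ implies $s_i\ge p(\kappa\mid y)$, which in turn implies $\varphi(s)\ge\kappa$. Thus $\Pr(\varphi>\kappa\mid y)=Q(p(\kappa\mid y)\mid y)$ for all but countably many $\kappa<1$. The function $\pi(\cdot\mid y)$ is convex, vanishes at $1$, and has subgradient $-Q(p(\kappa\mid y)\mid y)$ at $\kappa$. Therefore, for $\kappa<1$,
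\[
\pi(\kappa\mid y)=\int_\kappa^1\Pr(\varphi>u\mid y)\dd u=\E[(\varphi-\kappa)_+\mid y]\,.
\]
For $\kappa\ge1$, both ends are zero. Since $Q$ is nondecreasing in $y$, so is $\pi$. At $y=(1,\dots,1)$, it equals $\E[(Z_i-\kappa)_+]$.

\paragraph{Part (iii).} Fix $y$. For any price $p$, take $\kappa:=\varphi(p,y)$. Then $\varphi\ge\kappa$ above $p$ and $\varphi\le\kappa$ below $p$, so
\begin{equation}\label{eq:price}
p\,Q(p\mid y)\le\pi(\kappa\mid y)+\kappa Q(p\mid y)=\E\big[\varphi\,\1\{s_i\ge p\}\mid y\big]\,.
\end{equation}
We now use the nested representation of Yang and Yang (2025, Proposition 1): $x=\int_0^1\1_{A_r}\dd r$, where $A_r:=\{x\ge r\}$. The section of $A_r$ at $y$ is an upper interval. Let $p_r$ be its infimum, with $p_r:=1$ if it is empty. Then
\[
T_i[x](s)=\int_0^1p_r\,\1_{A_r}(s)\dd r\,.
\]
Integrating \eqref{eq:price} at $p=p_r$ over $r$ and $y$ gives $\E[T_i[x]]\le\E[\varphi x]$.

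If $x$ is a nondecreasing function of $\varphi$, every nonempty section has the form $\{\varphi\ge\kappa\}$ with $\kappa\le1$, or $\{\varphi>\kappa\}$ with $\kappa<1$. Its infimum $p_r$ is the limit of $p(u\mid y)$ as $u\uparrow\kappa$ in the first case, and as $u\downarrow\kappa$ in the second. By continuity, $p_r$ maximizes $(p-\kappa)Q(p\mid y)$. Hence \eqref{eq:price} holds with equality at this $\kappa$ and $p_r$. \qed

\subsection{Proof of Proposition \ref{prop:mimic}}

When $s_i\le\eta$, the integral defining $\chi_i$ runs over $u\ge s_i$. By \eqref{eq:mlr}, it is nondecreasing in $s_{-i}$, so the scores are opposed. The subtracted term is nonnegative. Replacing $s_{-i}$ by $(1,\dots,1)$ and $u-s_i$ by $1$, we see that it is at most
\[
\frac{f_i(s_i)}{F_i(\eta)}\int_\eta^1\frac{f_i(u)}{f_i(s_i)}\dd u=\frac1{F_i(\eta)}-1\,.
\]
This gives the range. By Fubini's theorem,
\begin{align*}
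&\E\big[\1\{s_i>\eta\}(s_i-\zeta_i)f(\zeta_i,s_{-i})\big]\\
&\qquad=\int_{[0,1]^{n-1}}\int_0^\eta f(z,s_{-i})\,m_i(z)\int_\eta^1(u-z)\,g(u,s_{-i})\dd u\dd z\dd s_{-i}\\
&\qquad=\E\big[(s_i-\chi_i(s))f(s)\big]\,,
\end{align*}
which is \eqref{eq:mimic}.

Finally, let $s^{(i)}:=(\zeta_i,s_{-i})$ if $s_i>\eta$, and $s^{(i)}:=s$ otherwise. This is a lowering of coordinate $i$. Let $f\ge0$. When $s_i\le\eta$, the expression inside the expectation on the right of \eqref{eq:mimic} is at most $\eta f(s)$. When $s_i>\eta$, it equals
\[
\zeta_if(s)+(s_i-\zeta_i)\big(f(s)-f(s^{(i)})\big)\le\eta f(s)+\big(f(s)-f(s^{(i)})\big)_+\,.
\]
This proves \eqref{eq:lowering}. \qed

\subsection{Choice of the Threshold in Theorem \ref{thm:lower}}\label{app:tau}

Let $X:=\sum_{i=2}^md(u_i)$. For $\lambda\ge0$, let $\E_\lambda$ denote expectation under the probability measure with density proportional to $e^{-\lambda X}$. Choose $\tau$ to be a median of $X$ under the measure with $\lambda=1/4$. Put
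\[
W:=X-\tau\,,\qquad M:=\E\big[e^{-W/4}\big]\,,\qquad B:=\E\big[e^{-W/4}\1\{W\ge0\}\big]\,.
\]
By the choice of $\tau$, $B\ge M/2$.

We have $a(r)=\E[\rho(W+d(r))]$ and $a(0)\le P\le a(\eta)$. Since $\rho(x)\le e^{-x/4}$, it follows that $P\le M$. Restricting to the event $W\ge0$ gives
\[
a(\eta)-a(0)\ge\big(1-e^{-\eta/4}\big)B\qquad\text{and}\qquad a(0)\ge e^{-\eta/4}B\,.
\]
For $\eta\le1/2$, we have $1-e^{-\eta/4}\ge\frac{15}{64}\eta$. This proves the first inequality in \eqref{eq:tau}, and shows that $P\ge\frac12e^{-1/8}M$.

It remains to bound $M$ from below. Under each tilted measure, the terms $d(u_i)$ of $X$ are independent. Because $d^2$ increases and $e^{-\lambda d}$ decreases in $d\ge0$, Chebyshev's association inequality gives $\E_\lambda[d(u_i)^2]\le\E[d(u_i)^2]=\eta^3/3$. The variance of $X$ under each tilted measure is thus at most $v:=m\eta^3/3$. The derivative of $\E_\lambda[X]$ in $\lambda$ is minus this variance, so $\E_{1/4}[X]\ge\E[X]-v/4$. A median lies within one standard deviation of the mean, and hence
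\[
\tau\ge\E[X]-v/4-\sqrt v\,.
\]
By Jensen's inequality and $\sqrt v\le(1+v)/2$,
\[
M\ge\exp\Big(\frac{\tau-\E[X]}4\Big)\ge\exp\Big(-\frac v{16}-\frac{\sqrt v}4\Big)\ge\exp\Big(-\frac18-\frac{3v}{16}\Big)\,.
\]
Therefore $P\ge\frac12e^{-1/4}e^{-m\eta^3/16}\ge\frac13e^{-m\eta^3/16}$, which is the second inequality in \eqref{eq:tau}. \qed

\end{document}
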